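\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{propo}[lem]{Proposition}
\newtheorem{corol}[lem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\CB}{\mathbf{C}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\AAA}{\mathsf{A}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\uG}{\underline{G}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\e}{\epsilon}

\begin{document}

\title[A short proof of the probabilistic Waring theorem]
{A short proof of the probabilistic Waring theorem for finite simple groups}
\author{Claude}
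\date{Autonomous unpublished manuscript}

\begin{abstract}
Larsen, Shalev and Tiep proved that a product of two non-trivial words in
disjoint variables is almost uniformly distributed, in the $L^1$ norm, on large
finite simple groups. We give a short proof of their theorem. It uses neither
Deligne--Lusztig theory nor the Lang--Weil estimates, and all the character
bounds that it needs are proved here. The main step is an elementary proof, with
explicit constants, of the Guralnick--Larsen--Tiep bound for character values of
high-rank classical groups at elements with small centralizer.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $w$ be a word, that is, an element of a free group $F_d$, and let $G$ be a
finite group. Evaluating $w$ at a uniformly random point of $G^d$ gives a
probability distribution $p_{w,G}$ on $G$. We write $U_G$ for the uniform
distribution, and $\|f\|_{L^1}=\sum_{g\in G}|f(g)|$. All simple groups below are
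non-abelian.

Suppose that $w_1$ and $w_2$ are non-trivial and \emph{disjoint}, meaning that
they have no variable in common. By \cite{LST1}, every element of a large finite
simple group is a value of $w_1w_2$. Equidistribution of these values was first
proved for alternating groups \cite{LS1} and for products of two powers
\cite{GS,LS3}. The general case is the following theorem of Larsen, Shalev and
Tiep \cite[Theorem~1]{LST2}, which we reprove in full.

\begin{thm}\label{main}
If $w_1$ and $w_2$ are disjoint non-trivial words, then
\[
\|p_{w_1w_2,G}-U_G\|_{L^1}\to 0
\]
as $|G|\to\infty$ through the finite simple groups.
\end{thm}

Most of the depth of the original proof lies in the results it quotes. For
classical groups of high rank these are the character bounds of Guralnick, Larsen
and Tiep \cite{GLT1,GLT2} and the estimates for the Witten zeta function in
\cite{LiS}, which rest on Deligne--Lusztig theory. For alternating groups they
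are the character bounds of \cite{LS1}. In bounded rank, the Lang--Weil estimates
are combined either with Chebotarev's theorem and \'etale cohomology, or with
further results on characters. See \cite{BG} for a survey, and \cite{AGKL} for a
recent analogue for compact Lie groups. (The separate $L^\infty$ theorem of
\cite{LST2}, on products of many words, is not considered here.)

We need none of these tools. Apart from the classification of finite simple
groups, we use Borel's theorem that word maps are dominant, B\'ezout's
inequality, the Weil representation, and textbook facts about fiber dimension,
characters and classical groups. The main step is a direct proof of the following
explicit form of \cite[Theorem~1.3]{GLT2} in high rank.

\begin{thm}\label{bound}
Let $G$ be one of $\SL(V)$, $\SU(V)$, $\Sp(V)$, $\Omega(V)$, where $V=\F_q^n$ and
$n\ge 24$. If $\delta>0$ and $g\in G$ satisfies $|\CB_G(g)|\le q^{\delta^2n^2}$,
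then
\[
|\chi(g)|\le\chi(1)^{2000\delta}\qquad\text{for all }\chi\in\Irr(G).
\]
\end{thm}

The idea is as follows. Let $\tau(g)$ be the number of vectors fixed by $g$. A
short induction shows that all irreducible characters of small degree lie in one
character $\Theta$ whose absolute value is bounded pointwise by a small power of
$q\tau$. If $\chi$ lies in $\Theta$, then $\chi^m$ lies in $\Theta^m$, so the even
moments of $|\chi|$ are at most those of $|\Theta|$. The moments of $\tau$ count
orbits on tuples of vectors and are easy to bound. Finally, a function with a
small high moment cannot be large on a large conjugacy class. The second moment
of $\Theta$ also counts the characters of small degree, which replaces the zeta
function.

Several of these ingredients have earlier sources. Passing to powers of $\chi$,
and comparing them with powers of Weil characters by counting orbits, are ideas
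of \cite{GLT1,GLT2}. Our induction is a crude version of the one relating level
and degree in \cite[\S3]{GLT2}; it iterates the argument of Landazuri and Seitz
\cite{LaSe}, and is related to the rank theory of \cite{GH}. High moments are
used for symmetric groups in \cite{LM}. Our contribution is to observe that a
pointwise bound on $\Theta$ is all that is required, in every classical type.
Thus one need not parametrize any characters, nor control restrictions to Levi
subgroups of type $\GL$ as in \cite{GLT2}.

The overall plan, to show that word values have small centralizers and then apply
a character bound, is that of \cite{LST2}. For the first part we use the
trajectory method of \cite{BS,LS2,LST2} (see also \cite{EJ}), but we only have to
follow a single vector. For symmetric groups we prove a weak form of the bounds
in \cite{LS1} by counting rim hooks, as in \cite{MS}. In bounded rank we combine
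a bound on generic fibers, as in \cite{La}, with Gowers' quasirandomness argument
\cite{Go}; harmonic analysis is used to a similar end in \cite[\S8]{BG}.

Section 2 contains a Fourier inequality and the proof of Theorem~\ref{main} in
bounded rank. Section 3 describes typical word values in alternating and
classical groups. The character estimates, including Theorem~\ref{bound}, are
proved in Section 4, and the proof of Theorem~\ref{main} is finished in
Section 5.

\section{Geometric methods in bounded rank}

In this section we treat groups of Lie type with a fixed root system. We start
with a standard inequality that will serve for all families. For a measure $\mu$
and a character $\chi$, put $\mu(\chi)=\sum_g\mu(g)\chi(g)$.

\begin{lem}\label{fourier}
Let $\Gamma$ be a finite group, $G=[\Gamma,\Gamma]$, and let $w_i\in F_{d_i}$,
$i=1,2$, be disjoint words. Let $E_i\subseteq G^{d_i}$ be a set of density
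$1-\e_i>0$ that is invariant under simultaneous conjugation by $\Gamma$. Let
$\mu_i$ be the distribution of $w_i$ at a uniformly random point of $E_i$. Then
\[
\|p_{w_1w_2,G}-U_G\|_{L^1}\le 2\e_1+2\e_2+\Sigma^{1/2},
\]
where
\[
\Sigma=\sum_{\chi\in\Irr(\Gamma),\ \chi(1)>1}
\frac{|\mu_1(\chi)|^2\,|\mu_2(\chi)|^2}{\chi(1)^2}.
\]
\end{lem}

\begin{proof}
We have $p_{w_1w_2,G}=p_{w_1,G}*p_{w_2,G}$ and
$\|p_{w_i,G}-\mu_i\|_{L^1}\le2\e_i$. So it suffices to bound
$f=\mu_1*\mu_2-U_G$, which we view as a class function on $\Gamma$. Linear
characters $\chi$ are trivial on $G$, so $f(\chi)=0$ for them. A non-linear
irreducible representation has no non-zero $G$-fixed vector, so for its character
$U_G(\chi)=0$, and $f(\chi)=\mu_1(\chi)\mu_2(\chi)/\chi(1)$ by Schur's lemma. By
Cauchy--Schwarz and Parseval, $\|f\|_{L^1}^2\le|\Gamma|\sum_g|f(g)|^2=\Sigma$.
\end{proof}

We will take $\Gamma=\SSS_n$, or $\Gamma=G$ quasisimple. A quotient map sends
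$p_{w,G}$ and $U_G$ to the corresponding distributions on the quotient and does
not increase $L^1$ distances. Hence we may always replace a simple group by a
quasisimple cover.

The degree of a closed subset of affine space is the sum of the degrees of its
irreducible components. We use B\'ezout's inequality in the form
\cite[Proposition~2.3]{HS}: if $X'$ is cut out of $X$ by any number of
polynomials of degree at most $t$, where $t\ge1$, then
\begin{equation}\label{bezout}
\deg X'\le t^{\dim X}\deg X.
\end{equation}

\begin{propo}\label{bounded}
Theorem~\ref{main} holds for the simple groups of Lie type, twisted or not,
attached to a fixed root system.
\end{propo}

\begin{proof}
Implied constants depend only on the root system and the words. Let $\cG$ be the
simply connected Chevalley group scheme, of relative dimension $\Delta$, with a
fixed closed embedding in an affine space over $\Z$. Put
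$\uG=\cG(\overline{\F}_p)$. With finitely many exceptions, our groups are central
quotients of quasisimple groups $G=\uG^F$. Here $F$ is the map raising
coordinates to a power $q$ of $p$, composed with a graph automorphism (possibly
trivial) or, for Suzuki and Ree groups, with the exceptional isogeny in
characteristic $2$ or $3$. In all cases $|G|\asymp q^\Delta$, and $F$ is given by
polynomials of degree $O(q)$; see \cite{Ca}. Applying \eqref{bezout} to the
equations $F(x_i)=x_i$ gives
\begin{equation}\label{count}
|X\cap G^d|=O(q^{\dim X}\deg X)\qquad\text{for every closed }X\subseteq\uG^d.
\end{equation}

Let $w\in F_d$ be one of the two words. Let $Y\subseteq\uG^d$ consist of the
points $x$ that lie on a component of $w^{-1}(w(x))$ of dimension greater than
$(d-1)\Delta$. Local fiber dimension is upper semicontinuous
\cite[13.1.3]{EGA}. Applied to $w\colon\cG^d\to\cG$, this shows that $Y$ is
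defined by integer polynomials independent of $p$. By \eqref{bezout}, both $Y$
and the fibers of $w$ have degree $O(1)$.

Borel's theorem \cite{Bo} states that a non-trivial word map on a connected
semisimple group is dominant, in any characteristic. Hence $\dim Y<d\Delta$, and
by \eqref{count} the conjugation-invariant set $E=G^d\setminus Y$ has density
$1-O(1/q)$. For $g\in G$, the points of $E\cap w^{-1}(g)$ lie on components of
$w^{-1}(g)$ of dimension at most $(d-1)\Delta$, so there are $O(q^{(d-1)\Delta})$
of them. For large $q$, the distribution $\mu$ of $w$ on $E$ therefore satisfies
$\mu(g)=O(1/|G|)$, and
\[
\sum_{\chi\in\Irr(G)}|\mu(\chi)|^2=|G|\sum_{g\in G}\mu(g)^2=O(1).
\]

Using these sets $E$ in Lemma~\ref{fourier}, we get $\e_i=O(1/q)$ and
$\Sigma=O(D^{-2})$, where $D$ is the least degree of a non-trivial irreducible
character of $G$. By Jordan's theorem \cite[14.12]{Is}, a finite subgroup of
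$\GL_D(\mathbb{C})$ has an abelian normal subgroup of index bounded in terms of
$D$. As $G$ is quasisimple, this forces $D\to\infty$ when $|G|\to\infty$.
\end{proof}

\section{Random word values}

In this section we show that a typical word value has few short cycles in an
alternating group, and a small centralizer in a classical group.

From now on $V$ is an $n$-dimensional space over $\F_q$, and a \emph{classical
group} $G=\Cl(V)$ is one of $\SL(V)$, $\SU(V)$, $\Sp(V)$, $\Omega(V)$. Thus $q$
is a square in the unitary case. In the last three cases $V$ carries a
non-degenerate sesquilinear form $(\,,\,)$, which in the orthogonal case is the
polarization of a quadratic form. The \emph{norm} of $v$ is the value of the
quadratic form at $v$ in the orthogonal case, and is $(v,v)$ otherwise. We use
the following standard facts \cite[Chapter~2]{KL}.
\begin{itemize}
\item $\Cl(V)$ is quasisimple for $n\ge12$.
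\item If $V$ has a form and $W$ is a non-degenerate subspace of dimension at
least $4$, then the pointwise stabilizer of $W^\perp$ is $\Cl(W)$. This group is
transitive on the non-zero vectors of $W$ of any given norm.
\end{itemize}
We write $G_A$ for the pointwise stabilizer of $A$.

\begin{lem}\label{orbit}
Let $G=\Cl(V)$, let $A\le V$ have dimension $a$, and let $v\in V\setminus A$.
Then the $G_A$-orbit of $v$ has at least $q^{n-2a-3}$ elements.
\end{lem}

\begin{proof}
We may assume $n\ge 2a+4$. If $G=\SL(V)$, the orbit is $V\setminus A$. Otherwise,
$A\cap A^\perp$ and $v^\perp\cap A^\perp$ are proper subspaces of $A^\perp$, so
some $u\in A^\perp$ lies in neither. Choose a complement $W$ to $A\cap A^\perp$
in $A^\perp$ with $u\in W$. Then $W$ is non-degenerate, $\dim W\ge n-2a$, and
$\Cl(W)\le G_A$. The orthogonal projection of $v$ to $W$ is non-zero because
$(u,v)\neq0$. So it is enough to find $q^{\dim W-2}$ non-zero vectors in $W$ with
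the same norm as this projection. Take a hyperbolic pair $e,f\in W$. For each
$x\in W\cap\langle e,f\rangle^\perp$, some vector $e+x+cf$ with $c\in\F_q$ has
the required norm.
\end{proof}

\begin{lem}\label{trajectory}
Let $y_m\cdots y_1\in F_d$ be a reduced word, with each $y_j$ a generator or its
inverse. Let $\mathbf g$ be uniform in $G^d$. Given $v_0$, put
$v_j=y_j(\mathbf g)v_{j-1}$.
\begin{enumerate}[\rm(i)]
\item If $G=\AAA_n$, $n\ge5$, and $v_0\in\{1,\dots,n\}$, then $v_0,\dots,v_m$
fail to be distinct with probability at most $2m^2/n$.
\item If $G=\Cl(V)$ and $0\ne v_0\in V$, then $v_0,\dots,v_m$ are linearly
dependent with probability at most $q^{3m+2-n}$.
\end{enumerate}
\end{lem}

\begin{proof}
Condition on values of $v_0,\dots,v_{j-1}$ that are distinct, respectively
linearly independent. This imposes separate conditions on the coordinates of
$\mathbf g$. Those on $h=y_j(\mathbf g)$ are, for $1\le s<j$,
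\[
hv_{s-1}=v_s\ \text{ if }y_s=y_j,\qquad hv_s=v_{s-1}\ \text{ if }y_s=y_j^{-1}.
\]
The second kind does not occur for $s=j-1$, as the word is reduced. Hence $h$ is
uniform on a coset $h_0G_A$ with $A\subseteq\{v_0,\dots,v_{j-2}\}$, and $v_j$ is
uniform on a translate of the orbit $G_Av_{j-1}$.

In (i) we may assume $m\le n/2$. The orbit then has at least $n/2$ points, so
$v_j$ repeats an earlier point with probability at most $2j/n$. In (ii) the orbit
has at least $q^{n-2j-1}$ points by Lemma~\ref{orbit}, so $v_j$ lies in the span
of the earlier vectors with probability at most $q^{3j+1-n}$. Now sum over
$1\le j\le m$.
\end{proof}

For $g\in\SSS_n$ and $\eta>0$, define $T_\eta(g)=\sum_c e^{-\eta|c|}$, where $c$
runs over the cycles of $g$, including fixed points, and $|c|$ is the length of
$c$.

\begin{propo}\label{typical}
Let $1\ne w\in F_d$ have length at most $l$, and let $\mathbf g$ be uniform in
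$G^d$.
\begin{enumerate}[\rm(i)]
\item If $G=\AAA_n$ and $n\ge5$, then
$\E\,T_\eta(w(\mathbf g))\le 2l^2\sum_{j\ge1}je^{-\eta j}$.
\item If $G=\Cl(V)$ and $b$ is a positive integer, then
\[
\Pr\bigl[\,|\CB_G(w(\mathbf g))|>q^{n^2/b}\,\bigr]\le q^{3bl+3-n/b}.
\]
\end{enumerate}
\end{propo}

\begin{proof}
Both statements concern only the conjugacy class of $g=w(\mathbf g)$, so we may
assume that $w$ is cyclically reduced. Then each $w^j$ is reduced as written.

(i) By Lemma~\ref{trajectory}(i), the expected number of fixed points of $g^j$ is
at most $2j^2l^2$. So the expected number of $j$-cycles of $g$ is at most
$2jl^2$.

(ii) Let $S$ be the set of $v\in V$ for which $v,gv,\dots,g^bv$ are linearly
dependent. Lemma~\ref{trajectory}(ii), applied to $w^b$, gives
$\E|S|\le1+q^{3bl+2}\le q^{3bl+3}$. By Markov's inequality, it remains to show
that $|S|\le q^{n/b}$ implies $|\CB_G(g)|\le q^{n^2/b}$.

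So assume $|S|\le q^{n/b}$. Every irreducible $P\in\F_q[x]$ then satisfies
\[
\dim\ker P(g)/\deg P\le n/b.
\]
Indeed, this is obvious if $\deg P>b$, and otherwise $\ker P(g)\subseteq S$. The
largest of these ratios is the number of invariant factors of $g$. Thus $V$ is
generated as an $\F_q[g]$-module by at most $n/b$ vectors, and an element
commuting with $g$ is determined by its values on them.
\end{proof}

\section{Character estimates}

In this section we prove Theorem~\ref{bound} and a counterpart for symmetric
groups. We say that a character $\alpha$ \emph{contains} $\beta$ if
$\alpha-\beta$ is a character or zero.

Let $G=\Cl(V)$, and let $\tau(g)=|\ker(g-1)|$ be the permutation character of $G$
on $V$. Note that $g$ also fixes exactly $\tau(g)$ linear functionals. For
$K\le G$, write $1_K^G$ for the permutation character on $G/K$. If $\alpha$ is a
character of $K$, and $\Phi\ge0$ is a class function on $G$ with
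$|\alpha|\le\Phi$ on $K$, then the formula for induced characters gives
\begin{equation}\label{induce}
|\Ind_K^G\alpha|\le 1_K^G\cdot\Phi\quad\text{on }G.
\end{equation}

\begin{lem}\label{descent}
Suppose $n\ge12$. There are a classical subgroup $K=\Cl(W)\le G$, possibly of
another type, where $W\le V$ has codimension at most $4$, and a character
$\omega$ of $K$ containing $1_K$, with the following properties.
\begin{enumerate}[\rm(i)]
\item $1_K^G\le q\tau^5$ on $G$, and $|\omega|\le q\tau$ on $K$.
\item For every non-trivial $\chi\in\Irr(G)$ there is $\xi\in\Irr(K)$ such that
\[
\xi(1)\le q^{-n/3}\chi(1)\quad\text{and}\quad\langle\chi|_K,\omega\xi\rangle>0.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) First assume that $G$ is not symplectic in characteristic $2$. If $V$ has a
form, choose hyperbolic pairs $e,f$ and $e',f'$ with
\[
V=\langle e,f\rangle\perp V_1,\qquad V_1=\langle e',f'\rangle\perp W.
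\]
In the linear case write $V=\langle e\rangle\oplus V_1$ and
$V_1=\langle e'\rangle\oplus W$. Put $H=\Cl(V_1)$ and $K=\Cl(W)$. Then $K$ is the
stabilizer in $G$ of four vectors, or of two vectors and two functionals. Hence
$1_K^G\le\tau^4$.

Let $Q$ be the unipotent radical of the stabilizer of $\langle e\rangle$. It is
normalized by $H$, and we recall its structure. In the linear case
$Q\cong V_1^*$, and in the orthogonal case $Q\cong V_1$; here we put $Z=1$. In
the unitary and symplectic cases $Q$ is a Heisenberg group, whose center $Z$ has
order at most $q$ and commutes with $H$, and $Q/Z\cong V_1$. In every case the
linear characters of $Q/Z$ correspond $H$-equivariantly to the vectors of $V_1$.

Each non-trivial $\psi\in\Irr(Z)$ lies under a unique $\theta_\psi\in\Irr(Q)$,
which has degree $|V_1|^{1/2}=q^{n/2-1}$. This character extends to $QH$. The
restriction $\omega_\psi$ of an extension to $H$ is a Weil character, and
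$|\omega_\psi(h)|^2=|\CB_{V_1}(h)|$ for $h\in H$ \cite{Ge}. We define
\[
\omega=1_K+\sum_{1\ne\psi\in\Irr(Z)}\omega_\psi|_K .
\]
Then $|\omega|\le q\tau$, and (i) holds.

Let $\chi\ne1_G$ be irreducible. Its kernel is central, so it does not contain
$Q$. Suppose that $Z\le\ker\chi$. Then $\chi|_Q$ contains the linear character
corresponding to some non-zero $v\in V_1$. Its $H$-conjugates all occur with the
same multiplicity, and by Lemma~\ref{orbit} there are at least
$q^{n-5}\ge q^{n/3}$ of them. A hyperbolic plane contains non-zero vectors of
every norm, so after conjugating we may assume $v\in\langle e',f'\rangle$, or
$v=e'$ in the linear case. Now $K$ fixes $v$. The corresponding eigenspace of $Q$
is thus a non-zero $K$-module of dimension at most $q^{-n/3}\chi(1)$, and we take
for $\xi$ any of its irreducible constituents.

If $Z\not\le\ker\chi$, then $\chi|_Q$ contains some $\theta_\psi$. By Gallagher's
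theorem \cite[6.17]{Is} applied to $QH$, the restriction $\chi|_H$ contains
$\omega_\psi\beta$ for some $\beta\in\Irr(H)$. So
$\beta(1)\le q^{1-n/2}\chi(1)\le q^{-n/3}\chi(1)$, and we take for $\xi$ any
irreducible constituent of $\beta|_K$.

\smallskip
(b) Let $G=\Sp(V)$ with $q$ even. Choose a quadratic form whose polarization is
the symplectic form, and take the pair $K,\omega$ given by (a) for
$G_0=\Omega(V)\le G$. Any two $g$-invariant quadratic forms with this
polarization differ by the square of a $g$-invariant functional. Since $G_0$ has
index $2$ in the stabilizer of our form, it follows that $1_{G_0}^G\le2\tau$. By
\eqref{induce}, $1_K^G\le2\tau\cdot\tau^4$, which gives (i). If $\chi\neq1_G$,
then $\chi|_{G_0}$ has a non-trivial irreducible constituent, and (ii) for that
constituent implies (ii) for $\chi$.
\end{proof}

\begin{propo}\label{theta}
Let $k\ge0$ be an integer and $t\ge4$ a real number, with $n\ge3t+4k$. Then $G$
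has a character $\Theta$ that contains every irreducible character of degree less
than $q^{t(k+1)}$ and satisfies $|\Theta|\le(q\tau)^{6k}$.
\end{propo}

\begin{proof}
We use induction on $k$, for all classical groups at once. By
Lemma~\ref{descent}(ii), non-trivial irreducible characters have degree at least
$q^{n/3}\ge q^t$. So $\Theta=1_G$ works for $k=0$.

For $k\ge1$, take $K$ and $\omega$ from Lemma~\ref{descent}. Let $\Theta'$ be the
character of $K$ provided by the case $k-1$, and put
\[
\Theta=\Ind_K^G(\omega\Theta').
\]
An element of $K$ fixes no more vectors in $W$ than in $V$, so \eqref{induce}
gives
\[
|\Theta|\le q\tau^5\cdot q\tau\cdot(q\tau)^{6(k-1)}\le(q\tau)^{6k}.
\]
As $\omega\Theta'$ contains $1_K$, the character $\Theta$ contains $1_G$. Let
$\chi\ne1_G$ be irreducible of degree less than $q^{t(k+1)}$. The character $\xi$
of Lemma~\ref{descent}(ii) has degree less than $q^{tk}$, so $\Theta'$ contains
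it. By Frobenius reciprocity,
$\langle\chi,\Theta\rangle\ge\langle\chi|_K,\omega\xi\rangle>0$.
\end{proof}

For $n\ge24$ and integers $k\ge0$, let
\[
I_k=\{\chi\in\Irr(G): q^{kn/6}\le\chi(1)<q^{(k+1)n/6}\}.
\]
We have just seen that $I_0=\{1_G\}$.

\begin{corol}\label{moments}
If $n\ge24$ and $1\le k\le n/8$, then $|I_k|\le q^{288k^2}$. Moreover,
$\langle\chi^m,\chi^m\rangle\le q^{288k^2m^2}$ for all $\chi\in I_k$ and all
integers $m\ge1$.
\end{corol}

\begin{proof}
By Lemma~\ref{orbit}, the stabilizer of $j$ vectors has at most
$q^j+q^{2j+3}\le q^{2j+4}$ orbits on $V$. So $G$ has at most
$\prod_{j=0}^{s-1}q^{2j+4}=q^{s^2+3s}$ orbits on $V^s$, and this number of orbits
is the mean of $\tau^s$. Take $\Theta$ from Proposition~\ref{theta} with $t=n/6$,
and put $s=12km$. Then
\[
\langle\Theta^m,\Theta^m\rangle\le\frac1{|G|}\sum_{g\in G}(q\tau(g))^s
\le q^{s^2+4s}\le q^{2s^2}=q^{288k^2m^2}.
\]
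Now $|I_k|\le\langle\Theta,\Theta\rangle$. Also, $\Theta^m$ contains $\chi^m$ for
$\chi\in I_k$, whence
$\langle\chi^m,\chi^m\rangle\le\langle\Theta^m,\Theta^m\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
We may assume $\delta\le1/8$ and $\chi\in I_k$ with $k\ge1$. Keeping only the
conjugates of $g$ in the sum defining $\langle\chi^m,\chi^m\rangle$, we get
\[
|\chi(g)|^{2m}\le|\CB_G(g)|\,\langle\chi^m,\chi^m\rangle
\le q^{\delta^2n^2}\langle\chi^m,\chi^m\rangle.
\]
If $k>\delta n$, the case $m=1$ gives $|\chi(g)|\le q^{\delta kn/2}$. If
$k\le\delta n$, choose an integer $m$ with $\delta n/k\le m\le2\delta n/k$. By
Corollary~\ref{moments},
\[
|\chi(g)|\le q^{\delta^2n^2/(2m)+144k^2m}\le q^{289\delta kn}.
\]
Since $\chi(1)\ge q^{kn/6}$, the theorem follows in both cases.
\end{proof}

We turn to symmetric groups. Let $\chi_\lambda$ be the character labeled by a
partition $\lambda$ of $n$, and let $\lambda'$ be the conjugate partition. We use
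the branching rule and the Murnaghan--Nakayama rule \cite[\S2.4]{JK}.

\begin{lem}\label{symmetric}
Put $k=n-\max(\lambda_1,\lambda'_1)$. Then $\chi_\lambda(1)\ge2^{k/2}$, and for
all $g\in\SSS_n$ and $\eta>0$,
\[
|\chi_\lambda(g)|\le e^{T_\eta(g)^2/\eta}\,\chi_\lambda(1)^{6\eta}.
\]
\end{lem}

\begin{proof}
If $k>0$, there are at least two ways to remove two boxes from $\lambda$ in
succession, and each lowers $k$ by at most $2$. The degree bound follows by
induction from the branching rule (compare \cite[\S5]{GLT1}).

Conjugating $\lambda$ does not change $|\chi_\lambda|$, so assume
$k=n-\lambda_1$. Order the cycles of $g$. By the Murnaghan--Nakayama rule,
$|\chi_\lambda(g)|$ is at most the number of ways to remove successive rim hooks
from $\lambda$ whose lengths are those of the cycles. Sort these ways by the set
$S$ of cycles whose rim hooks miss the first row. The cycles in $S$ have total
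length at most $k$.

At each stage, the removable rim hooks of a given length correspond to the boxes
with that hook length, and no row or column has two such boxes. A cycle outside
$S$ corresponds to a box in the first row, so there is at most one choice for it.
A cycle in $S$ corresponds to a box $(i+1,j)$ with $i\ge1$ and $ij\le k$. Then
$i\le\sqrt k$ or $j\le\sqrt k$, so there are at most $2\sqrt k$ choices. Writing
$T=T_\eta(g)$, we obtain
\[
|\chi_\lambda(g)|\le\sum_S(2\sqrt k)^{|S|}
\le e^{\eta k}\prod_c\bigl(1+2\sqrt k\,e^{-\eta|c|}\bigr)
\le e^{\eta k+2T\sqrt k}\le e^{2\eta k+T^2/\eta}.
\]
Finally, $e^{2\eta k}\le(2^{k/2})^{6\eta}\le\chi_\lambda(1)^{6\eta}$.
\end{proof}

\section{The $L^1$ Waring problem in unbounded rank}

In this section we apply Lemma~\ref{fourier} to the two remaining families. Let
$l$ bound the lengths of $w_1$ and $w_2$.

\begin{proof}[Proof of Theorem~\ref{main}]
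(a) Let $G=\AAA_n$ and $\Gamma=\SSS_n$, with $n\ge5$. Put $\eta=1/48$ and
$T=(\log n)^{1/3}$. Let $E_i$ be the set of tuples $\mathbf g$ with
$T_\eta(w_i(\mathbf g))\le T$. By Proposition~\ref{typical}(i) and Markov's
inequality, $\e_i=O(l^2/T)\to0$. Lemma~\ref{symmetric} gives
$|\mu_i(\chi)|\le e^{48T^2}\chi(1)^{1/8}$ for all $\chi\in\Irr(\SSS_n)$.

Non-linear characters of $\SSS_n$ have degree at least $n-1$
\cite[\S2.4]{JK}. At most $2\mathsf p(k)$ partitions of $n$ have a given value of
$k$ in Lemma~\ref{symmetric}, where $\mathsf p$ is the partition function.
Therefore
\[
\Sigma\le e^{192T^2}\sum_{\chi(1)>1}\chi(1)^{-3/2}
\le\frac{e^{192T^2}}{n-1}\sum_{k\ge0}2\mathsf p(k)2^{-k/4}.
\]
The last series converges and $e^{192T^2}=n^{o(1)}$, so $\Sigma\to0$.

\smallskip
(b) Put $\delta=10^{-4}$, $b=\delta^{-2}$ and $n_0=6b(bl+1)$. Let
$G=\Gamma=\Cl(V)$ with $n\ge n_0$. Let $E_i$ be the set of tuples $\mathbf g$
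with $|\CB_G(w_i(\mathbf g))|\le q^{\delta^2n^2}$. By
Proposition~\ref{typical}(ii), $\e_i\le q^{-n/(2b)}$.

Theorem~\ref{bound} gives $|\mu_i(\chi)|\le\chi(1)^{1/5}$. So for
$1\le k\le\delta n$, Corollary~\ref{moments} shows that the contribution of $I_k$
to $\Sigma$ is at most
\[
|I_k|\,(q^{kn/6})^{-6/5}\le q^{288\delta kn-kn/5}\le q^{-kn/6}.
\]
The remaining non-linear characters have degree at least $q^{\delta n^2/6}$. By
Cauchy--Schwarz and column orthogonality,
\[
\sum_\chi|\mu_i(\chi)|^2\le\sum_g\mu_i(g)\,|\CB_G(g)|\le q^{\delta^2n^2},
\]
so together they contribute at most
$q^{2\delta^2n^2-\delta n^2/3}\le q^{-\delta n^2/4}$. Hence
\[
\Sigma\le2q^{-n/6}+q^{-\delta n^2/4}.
\]
Since $|G|\le q^{n^2}$, we have $q^n\to\infty$ as $|G|\to\infty$. Thus $\e_1$,
$\e_2$ and $\Sigma$ all tend to $0$.

\smallskip
(c) By the classification, all but finitely many finite simple groups are
alternating or of Lie type. Those of Lie type that are not central quotients of a
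group in (b) involve only finitely many root systems, and are covered by
Proposition~\ref{bounded}.
\end{proof}

\begin{thebibliography}{AGKL}

\bibitem[AGKL]{AGKL} N. Avni, I. Glazer, P. Keevash and N. Lifshitz, Character
estimates in compact Lie groups and $L^q$-mixing of word measures,
arXiv:2612.09211.

\bibitem[Bo]{Bo} A. Borel, On free subgroups of semisimple groups,
\emph{Enseign. Math.} \textbf{29} (1983), 151--164.

\bibitem[BG]{BG} E. Breuillard and I. Glazer, Word maps and random words,
arXiv:2502.00417.

\bibitem[BS]{BS} A. Broder and E. Shamir, On the second eigenvalue of random
regular graphs, \emph{28th Symposium on Foundations of Computer Science} (1987),
286--294.

\bibitem[Ca]{Ca} R. W. Carter, \emph{Simple Groups of Lie Type}, Wiley, 1972.

\bibitem[EJ]{EJ} S. Eberhard and U. Jezernik, Babai's conjecture for high-rank
classical groups with random generators, \emph{Invent. Math.} \textbf{227}
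(2022), 149--210.

\bibitem[GS]{GS} S. Garion and A. Shalev, Commutator maps, measure preservation,
and $T$-systems, \emph{Trans. Amer. Math. Soc.} \textbf{361} (2009), 4631--4651.

\bibitem[Ge]{Ge} P. G\'erardin, Weil representations associated to finite
fields, \emph{J. Algebra} \textbf{46} (1977), 54--101.

\bibitem[Go]{Go} W. T. Gowers, Quasirandom groups, \emph{Combin. Probab.
Comput.} \textbf{17} (2008), 363--387.

\bibitem[EGA]{EGA} A. Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique
IV, troisi\`eme partie, \emph{Publ. Math. IH\'ES} \textbf{28} (1966).

\bibitem[GLT1]{GLT1} R. M. Guralnick, M. Larsen and P. H. Tiep, Character levels
and character bounds, \emph{Forum Math. Pi} \textbf{8} (2020), e2.

\bibitem[GLT2]{GLT2} R. M. Guralnick, M. Larsen and P. H. Tiep, Character levels
and character bounds for finite classical groups, \emph{Invent. Math.}
\textbf{235} (2024), 151--210. Numbering as in arXiv:1904.08070.

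\bibitem[GH]{GH} S. Gurevich and R. Howe, Small representations of finite
classical groups, arXiv:1609.01276.

\bibitem[HS]{HS} J. Heintz and C.-P. Schnorr, Testing polynomials which are easy
to compute, in \emph{Logic and Algorithmic}, Monogr. Enseign. Math. \textbf{30}
(1982), 237--254.

\bibitem[Is]{Is} I. M. Isaacs, \emph{Character Theory of Finite Groups},
Academic Press, 1976.

\bibitem[JK]{JK} G. James and A. Kerber, \emph{The Representation Theory of the
Symmetric Group}, Addison-Wesley, 1981.

\bibitem[KL]{KL} P. Kleidman and M. W. Liebeck, \emph{The Subgroup Structure of
the Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem[LaSe]{LaSe} V. Landazuri and G. M. Seitz, On the minimal degrees of
projective representations of the finite Chevalley groups, \emph{J. Algebra}
\textbf{32} (1974), 418--443.

\bibitem[La]{La} M. Larsen, Word maps have large image, \emph{Israel J. Math.}
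\textbf{139} (2004), 149--156.

\bibitem[LS1]{LS1} M. Larsen and A. Shalev, Characters of symmetric groups:
sharp bounds and applications, \emph{Invent. Math.} \textbf{174} (2008),
645--687.

\bibitem[LS2]{LS2} M. Larsen and A. Shalev, Fibers of word maps and some
applications, \emph{J. Algebra} \textbf{354} (2012), 36--48.

\bibitem[LS3]{LS3} M. Larsen and A. Shalev, On the distribution of values of
certain word maps, \emph{Trans. Amer. Math. Soc.} \textbf{368} (2016),
1647--1661.

\bibitem[LST1]{LST1} M. Larsen, A. Shalev and P. H. Tiep, The Waring problem for
finite simple groups, \emph{Ann. of Math.} \textbf{174} (2011), 1885--1950.

\bibitem[LST2]{LST2} M. Larsen, A. Shalev and P. H. Tiep, Probabilistic Waring
problems for finite simple groups, \emph{Ann. of Math.} \textbf{190} (2019),
561--608.

\bibitem[LiS]{LiS} M. W. Liebeck and A. Shalev, Character degrees and random
walks in finite groups of Lie type, \emph{Proc. London Math. Soc.} \textbf{90}
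(2005), 61--86.

\bibitem[LM]{LM} N. Lifshitz and A. Marmor, Bounds for characters of the
symmetric group: a hypercontractive approach, arXiv:2308.08694.

\bibitem[MS]{MS} T. W. M\"uller and J.-C. Schlage-Puchta, Character theory of
symmetric groups, subgroup growth of Fuchsian groups, and random walks,
\emph{Adv. Math.} \textbf{213} (2007), 919--982.

\end{thebibliography}

\end{document}
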